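\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathbb D}
\newcommand{\Hh}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\dl}[1]{\frac{\dd #1}{#1}}

\begin{document}

\title{Unit boundary length quantum disk:\\ equivalence of the two perspectives for arbitrary insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
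Cercl\'e proved that the unit boundary length quantum disk of Duplantier, Miller and Sheffield, with three marked boundary points, is the Liouville disk of Huang, Rhodes and Vargas with three insertions of weight $\gamma$. We remove the restriction on the weights. We weight the quantum disk by powers of the conformal radii of small quantum balls around its marked points and let the balls shrink. For every $\gamma\in(0,2)$, the limit is the Liouville disk with the insertions given by the KPZ relation exactly when these satisfy the extended Seiberg bounds. This holds for any stable configuration of bulk and boundary points. When the bounds fail, marked points merge and the limit is a disk encoded by a Bessel excursion, which we identify, borderline cases included. For three boundary points this describes the outcome for all real exponents.
\end{abstract}

\noindent\textbf{Keywords and phrases:} Liouville Quantum Gravity, Gaussian Multiplicative Chaos, KPZ relation, Seiberg bounds.

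\noindent\textbf{Mathematics Subject Classification.} 60D05, 81T20, 81T40.

\section{Introduction}

\subsection{Motivation and background}

Liouville Quantum Gravity offers two constructions of a random disk of unit boundary length. Huang, Rhodes and Vargas \cite{HRV} start from the path integral. They obtain a field with logarithmic singularities, called \emph{insertions}, whose weights are free parameters subject to the \emph{extended Seiberg bounds}. Duplantier, Miller and Sheffield \cite{DMS} start from a Bessel excursion. They obtain a surface defined up to conformal maps, the \emph{quantum disk}, on which points are marked by sampling from its length and area measures.

After the work of Aru, Huang and Sun \cite{AruHS} on the sphere, Cercl\'e \cite{Cer} showed that the two disks agree when there are three boundary insertions, all of weight $\gamma$. Ang, Holden and Sun \cite{AHS} then introduced the uniform embedding. It extends the equivalence to any number of insertions of weight $\gamma$, and it identifies the two-pointed disks of \cite{DMS} with Liouville fields having two equal insertions. This covers the triples $(\beta,\beta,\gamma)$. Park \cite{Park} recently proved the uniform embedding formula for $\gamma=2$.

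For general weights the situation is different. The quantum triangles of Ang, Sun and Yu \cite{ASY} are \emph{defined} by the path integral. They are linked to the quantum disk through additional random curves, and so are the insertions that Holden and Lehmkuehler \cite{HL} produce from nesting statistics of loop ensembles.

In this article we obtain the Liouville disks with general weights from the quantum disk alone, using only its measures and its conformal structure. The procedure reaches the whole Seiberg range. Outside this range it returns disks of \cite{DMS}, so that the Seiberg bounds appear as a phase boundary between the two constructions.

\subsection{Statement of the equivalence and strategy of proof}

Fix $\gamma\in(0,2)$ and $Q=\frac\gamma2+\frac2\gamma$. To a weight $\beta_i\le Q$ we attach the exponents
\begin{equation}\label{kpz}
x_i=1-\frac{\beta_i}2\Big(Q-\frac{\beta_i}2\Big),\qquad \Delta_i=1-\frac{\beta_i}\gamma .
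\end{equation}
They satisfy the KPZ relation $x_i=\frac{\gamma^2}4\Delta_i^2+(1-\frac{\gamma^2}4)\Delta_i$. Every $x_i\geq 1-Q^2/4$ comes from exactly one $\beta_i\le Q$.

Take a unit boundary length quantum disk, with area measure $\mu$ and length measure $\nu$. Let $z_1,z_2,z_3$ be independent samples from $\nu$, conditioned to be in counterclockwise order. Let $\varphi_i$ map the disk conformally onto the half-plane $\Hh$ and send $(z_i,z_{i+1},z_{i+2})$ to $(0,1,\infty)$, with indices modulo $3$. Define $r_i$ by $\nu(\varphi_i^{-1}[-r_i,r_i])=\eps$ and set
\[
W_\eps=\prod_{i=1}^3r_i^{x_i}\,\one\{r_i\le 1/100\}.
\]
This is a function of the marked quantum surface. The cutoff keeps the three balls apart, and any smaller cutoff would do.

We say that marked surfaces \emph{converge} if they have embeddings in the unit disk $\D$ for which $\mu$, $\nu$ and the marked points converge jointly in law, the measures carrying the weak topology on $\overline\D$.

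\begin{theorem}[Equivalence for three arbitrary insertions]\label{main3}
Let $x_1,x_2,x_3$ be real. If some $x_i<1-Q^2/4$, then $\E[W_\eps]=\infty$ for all small $\eps$. Otherwise define $\beta_i\le Q$ and $\Delta_i$ by \eqref{kpz}, and let $\beta_*=\max_i\beta_i$. Then, as $\eps\to0$,
\[
\E[W_\eps]=\eps^{\min(\Delta_1+\Delta_2+\Delta_3,\ 1+2\min_i\Delta_i,\ 2)+o(1)},
\]
and the quantum disk weighted by $W_\eps/\E[W_\eps]$ converges. The limit is as follows.
\begin{enumerate}
\item[\rm(I)] If $\beta_1+\beta_2+\beta_3>\gamma$ and each $\beta_i$ is smaller than the sum of the other two, it is the unit boundary length Liouville disk with insertions $(\beta_i,z_i)$.
\item[\rm(II)] If {\rm(I)} does not apply and $\beta_*>\gamma/2$, it is the unit boundary length two-pointed disk of \cite{DMS} with singularities $\beta_*$. A point $z_j$ with $\beta_j=\beta_*$ becomes one marked point, and the other two merge into the second.
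\item[\rm(III)] In all remaining cases it is the unit boundary length quantum disk, and the three points merge into a single sample from $\nu$.
\end{enumerate}
\end{theorem}

The inequalities in (I) are the extended Seiberg bounds of \cite{HRV}. A weight $\beta_i=Q$ stands for the renormalized insertion recalled in Section~\ref{sec:HRV}. For $\beta_1=\beta_2=\beta_3=\gamma$ we have $W_\eps\to1$, and the statement is the theorem of \cite{Cer}, which we use as an input. For other weights a limit cannot be avoided, since fields with different singularities at $z_i$ have mutually singular laws.

We prove a version with any number of points. Let $z_1,\dots,z_n\in\overline\D$ be distinct and let $\cB$ be the set of indices of boundary points. Put $k_i=1$ for $i\in\cB$ and $k_i=2$ otherwise, and assume that $K:=\sum k_i\ge3$. Let $\beta_i\le Q$, with strict inequality for bulk points. Set
\begin{equation}\label{params}
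\begin{gathered}
p_c=\frac4{\gamma^2},\qquad q_0=p_c-1,\qquad q_i=\frac{2(Q-\beta_i)}\gamma=q_0+2\Delta_i,\qquad q_*=\min_{i\in\cB}q_i,\\
\Delta=\sum_ik_i\Delta_i,\qquad p=\frac{2Q-\sum k_i\beta_i}\gamma=p_c+1-K+\Delta ,
\end{gathered}
\end{equation}
with $q_*=\infty$ if $\cB$ is empty. The weight $W_\eps$ is now given by \eqref{W} below. It uses balls of length $\eps$ on the boundary and of area $\eps^2$ in the bulk.

\begin{theorem}[Equivalence for general insertions]\label{main}
Mark $n$ points of the unit boundary length quantum disk according to $\nu$ and $\mu$, and condition their conformal class to be that of $(z_1,\dots,z_n)$. Then
\[
\E[W_\eps]=\eps^{\Delta-(p-\min(p_c,q_*))_++o(1)},
\]
and the surface weighted by $W_\eps/\E[W_\eps]$ converges. The limit is as follows.
\begin{enumerate}
\item[\rm(I)] If $p<\min(p_c,q_*)$, it is the unit boundary length Liouville disk with insertions $(\beta_i,z_i)$. The convergence holds in the given embedding, and $\eps^{-\Delta}\E[W_\eps]$ tends to the constant \eqref{constant}.
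\item[\rm(II)] If $q_*<p_c$ and $p\ge q_*$, it is the unit boundary length two-pointed disk with singularities $\max_{i\in\cB}\beta_i$. A boundary point of maximal weight, random in case of a tie, becomes one marked point. All the others merge into the second.
\item[\rm(III)] If $\min(p,q_*)\ge p_c$, it is the unit boundary length quantum disk, and all the points merge into a single sample from $\nu$.
\end{enumerate}
\end{theorem}

We do not treat $\gamma=2$, nor bulk weights $\beta_i\ge Q$, for which the Liouville disk has infinite area.

The proof starts from an exact formula for the weighted law. It is a mixture, with explicit weights, of probability laws indexed by the maxima of the radial processes around the marked points. Uniform moment bounds reduce the phase diagram to the study of one finite-dimensional integral. In cases (II) and (III) this integral shows that all the length sits in a single bubble, whose law we then compute.

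Several ideas come from earlier work. The exponential tilting of the radial process is the mechanism of the proof of the KPZ relation by Duplantier and Sheffield \cite{DS}. Changing an insertion by reweighting is used in \cite{AHS,ARS}. The description of a large chaos mass by a path seen from its maximum goes back to \cite[Appendix A]{DMS} and \cite{KRV}. In case (III) we use the localization argument of Rhodes and Vargas \cite{RVtail}. Moment bounds for the inverse of the chaos on a line were obtained by Binder and Kojar \cite{BK}.

Section~\ref{sec:setting} collects the background and Section~\ref{sec:review} describes both perspectives in a common form. Section~\ref{sec:limit} contains the proofs of the theorems.

\section{General setting and definitions}\label{sec:setting}

We write $\lesssim$ for an inequality up to a constant that may depend on $\gamma$, the points, the charts and the exponents.

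\subsection{Analytic background}

A \emph{chart} at $z_i$ is a conformal map $f_i$ of $\D$ with $f_i(z_i)=0$. It is onto $\Hh$ if $i\in\cB$, and onto a disk centered at $0$ otherwise. The \emph{depth} is $t_i=-k_i\log|f_i|$. We fix charts such that the closed sets $\{t_i\ge-1\}$ are disjoint and, for bulk points, compact in $\D$.

The \emph{arm} $\{t_i>0\}$ is a half-strip or a half-cylinder in the coordinate $-\log f_i$. Its \emph{cross-sections} $\{t_i=t\}$ carry the uniform measure in $\arg f_i$. A \emph{slab} is a set $\{t\le t_i\le t+1\}$.

Let $M_i(t)$ be the length of $\{t_i\ge t\}$ if $i\in\cB$, and its area otherwise. For a surface of unit boundary length, define $T_i$ by $M_i(T_i)=\eps^{k_i}$ and put
\begin{equation}\label{W}
W_\eps=\prod_{i=1}^ne^{-x_iT_i}\,\one\{T_i\ge1\}.
\end{equation}
For any other surface, $W_\eps$ is evaluated after rescaling to unit boundary length.

\subsection{Probabilistic background}

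\subsubsection{Gaussian Free Field}

Choose a hyperbolic geodesic $\Gamma$ having all the sets $\{t_i\ge-1\}$ on one side. Let $h$ be the free boundary GFF with zero mean on $\Gamma$, and let $G$ be its covariance. Let $h^i(t)$ be the mean of $h$ on $\{t_i=t\}$. Let $\omega$ be the field equal to $h-(h^i(t_i)-h^i(0))$ in the $i$-th arm and to $h$ outside the arms.

The processes $(h^i(t)-h^i(0))_{t\ge0}$ are Brownian motions of variance $2t/k_i^2$. They are independent of each other and of $\omega$, because the corresponding subspaces are orthogonal for the Dirichlet product. We write $\mathbf P$ for the law of $\omega$. We call $H^i=h-h^i(t_i)$ the \emph{lateral part} of $h$ in the arm. A \emph{stationary lateral field} is the lateral part of the GFF on the whole strip or cylinder.

\begin{lemma}[Loss of memory]\label{memory}
For each $a\ge0$ there is a stationary lateral field $\hat H$, independent of the radial process and of $h$ outside $\{t_i>a\}$, such that $\sup_{t_i\ge a+b}|H^i-\hat H|\to0$ in probability as $b\to\infty$, uniformly in $a$.
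\end{lemma}

\begin{proof}
By the Markov property, $H^i$ on $\{t_i>a\}$ is the lateral part of a GFF vanishing on $\{t_i=a\}$, plus the harmonic extension of its values there. Replace these values by an independent stationary sample. In both harmonic extensions the $l$-th Fourier mode has variance $O(e^{-lb}/l)$ at depth $a+b$, and there is no mode $l=0$.
\end{proof}

\subsubsection{Gaussian Multiplicative Chaos}

For a field $\phi$ we write $\mu=e^{\gamma\phi}$ and $\nu=e^{\gamma\phi/2}$ for its area and length measures, and $L=\nu(\partial\D)$. These measures are covariant under $\phi\mapsto\phi\circ\psi+Q\log|\psi'|$ \cite{DS}.

We use the following standard bounds \cite{RVreview,HRV}. Consider a field on a bounded region whose covariance is that of the free boundary GFF up to a bounded error. The length of a boundary segment, and the area of an open set away from the boundary, have finite moments of every real order below $p_c$. The area of the whole region has a finite moment of some positive order. The bounds depend only on the geometry and the size of the error, so they are uniform over slabs.

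The next lemma is a form of Kahane's interpolation.

\begin{lemma}[Comparison]\label{compare}
Let $X_1,\dots,X_r$ be masses of normalized chaos measures of a centered Gaussian field, and let $\lambda_1,\dots,\lambda_r\geq0$. Changing the covariance by at most $A$ changes $\E\prod X_l^{\lambda_l}$ by a factor at most $e^{CA}$, where $C$ depends only on $\gamma$ and the exponents.
\end{lemma}

\begin{proof}
Let $F=\prod X_l^{\lambda_l}$, so that $X_lX_{l'}|\partial_l\partial_{l'}F|\le CF$. Regularize the two fields and interpolate linearly between their covariances. Gaussian integration by parts bounds the derivative of $\E F$ by $CA\,\E F$. Apply Gronwall's lemma and remove the regularization.
\end{proof}

\subsubsection{Radial processes}

Let $P^q_u$ be the law of $S_t=u\exp(\sqrt{2/p_c}\,B_t-qt/p_c)$, where $B$ is a standard Brownian motion. For $q\ge0$ let $D^q$ be the process started at $1$ and conditioned to stay below $1$. By \cite{RP}, $-\log D^q$ is $\sqrt{2/p_c}$ times the norm of a three-dimensional Brownian motion from $0$ with a drift of size $q/\sqrt{2p_c}$.

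For $m>u$, let $\Pi^q_{u,m}$ be the law of the path that follows $P^{-q}_u$ until it hits $m$ and then continues as $mD^q$. Set
\[
\mathsf N^q_u=\int_u^\infty(u/m)^q\,\Pi^q_{u,m}\dl m .
\]
We use two theorems of Williams \cite{Wil}. First, $P^q_u=q\,\mathsf N^q_u$ for $q>0$. Second, the time reversal of $P_u^{-q}$ stopped at $m$ is $mD^q$ stopped at its last visit to $u$.

For $v<m$, let $\Pi^q_{u,m,v}$ be the law of the path that follows $\Pi^q_{u,m}$ until its last visit $\tau$ to $v$, and then continues as $v\tilde S$, where $\tilde S$ is independent with law $P^{q_0}_1$. Seen from the time when it hits $m$, this path up to time $\tau$ consists of two independent stopped copies of $mD^q$.

\begin{lemma}[Weighted paths]\label{paths}
For $F\ge0$ and with the exponents \eqref{kpz}, \eqref{params},
\[
\int_0^\infty e^{-x_it}P^{q_0}_u[F(t,S)]\,\dd t=p_c\iint_{m>u\vee v}\Big(\frac vu\Big)^{\Delta_i}\Big(\frac um\Big)^{q_i}\,\Pi^{q_i}_{u,m,v}[F(\tau,S)]\dl m\dl v .
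\]
\end{lemma}

\begin{proof}
Since $x_i=\Delta_i(q_0+\Delta_i)/p_c$, Girsanov's theorem gives
\begin{equation}\label{girs}
e^{-x_it}P^{q_0}_u=(S_t/u)^{\Delta_i}P^{q_i}_u\qquad\text{on the path up to time }t .
\end{equation}
By the Markov property at time $t$, it remains to show that
\[
\int_0^\infty P^q_u[F(S_{[0,t]})]\,\dd t=p_c\int_0^\infty \mathsf N^q_u[F(S_{[0,\tau]});\,m>v]\dl v .
\]
For $q>0$ this is the last exit decomposition: the density of $\tau$ is $q/p_c$ times the transition density from $\log u$ to $\log v$, and given $\tau$ the path before $\tau$ is a bridge. For $q=0$, let $q\downarrow0$ with $F$ continuous, bounded, and supported on paths of bounded duration and bounded logarithm.
\end{proof}

\begin{lemma}[Sums along the path]\label{sums}
For $q\ge0$ and $a>0$, the sum $\sum_{l\ge0}\sup_{[l,l+1]}(D^q)^a$ has finite moments of all orders. The sum $\sum_{l\ge0}\sup_{[l,l+1]}\tilde S$ has finite moments of all orders below $q_0$.
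\end{lemma}

\begin{proof}
The density of three-dimensional Brownian motion at time $l$ is $O(l^{-3/2})$. So the $l$-th term of the first sum, and each of its powers, has expectation $O((1+l)^{-3/2})$, uniformly in the starting point. Expanding a power of the sum and using the Markov property at integer times gives the first claim. The second follows from $\E\tilde S_t^\lambda=e^{t\lambda(\lambda-q_0)/p_c}$, by subadditivity if $\lambda\le1$ and by Minkowski's inequality otherwise.
\end{proof}

\section{A review of the two perspectives}\label{sec:review}

\subsection{The disk of the path integral}\label{sec:HRV}

Let $\Phi:\D\to\Hh$ be conformal, mapping $\Gamma$ to the unit semicircle and the arms inside it. Put $g=-2Q\log(|\Phi|\vee1)+Q\log|\Phi'|$, which is bounded and continuous. Up to a constant, the Liouville measure with insertions $(\beta_i,z_i)$ is the law of
\begin{equation}\label{LF}
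h+g+\sum_i\frac{k_i\beta_i}2G(\cdot,z_i)+\frac2\gamma\log u
\end{equation}
when $u$ is sampled from $u^{-p}\,\dd u/u$. See \cite{HRV}, and \cite[Section 2.2]{AHS} for this normalization of $h$.

Given $\omega$, $u$ and paths $S^i$ started from $u^{k_i}$, define a field by
\begin{equation}\label{phi}
\phi=\omega+g+\begin{cases}\frac2{k_i\gamma}\log S^i_{t_i}+\frac Q{k_i}t_i&\text{in the $i$-th arm},\\[2pt] \frac2\gamma\log u&\text{outside the arms.}\end{cases}
\end{equation}
In the coordinate $-\log f_i$, including the term $Q\log|\psi'|$, it reads
\begin{equation}\label{arm}
\frac2{k_i\gamma}\log(\Xi_iS^i_t)+H^i+O(e^{-t/2}).
\end{equation}
Here the error is deterministic and $\Xi_i$ is a constant multiple of $e^{k_i\gamma h^i(0)/2}$. In particular $M_i(t)=\int_t^\infty S^i\,\dd\Lambda_i$, where $\Lambda_i$ is a chaos measure determined by $\omega$. Put $\cV_\beta=\prod\Xi_i^{\beta_i/\gamma}$, and let $\mathsf L^\beta$ be the law of \eqref{phi} under
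\[
u^{-p}\dl u\ \ \cV_\beta\,\mathbf P(\dd\omega)\ \prod_i\mathsf N^{q_i}_{u^{k_i}}(\dd S^i).
\]

\begin{lemma}[Radial description]
If all $\beta_i<Q$, then $\mathsf L^\beta$ is a constant multiple of the law of \eqref{LF}.
\end{lemma}

\begin{proof}
We have $G(\cdot,z_i)=\mathrm{Cov}(h(\cdot),h^i(0))+2(t_i)_+/k_i^2$. By Girsanov's theorem, the first term is produced by the density $\cV_\beta$. The second gives $\log S^i$ the drift $\frac\gamma2(\beta_i-Q)=-q_i/p_c$. Finally $P^{q_i}=q_i\mathsf N^{q_i}$.
\end{proof}

For $\beta_i=Q$ we take $\mathsf L^\beta$ as the definition. It corresponds to dividing by $Q-\beta_i$ and letting $\beta_i\uparrow Q$, as in \cite{ASY}.

By scaling in $u$, under $\mathsf L^\beta$ the length $L$ is independent of the normalized pair $(\mu/L^2,\nu/L)$ and has law $\mathcal Z_\beta\,\ell^{-p}\,\dd\ell/\ell$. When $\mathcal Z_\beta<\infty$, the law of the normalized pair is the \emph{unit boundary length Liouville disk}. This is the definition of \cite{HRV}, where the extended Seiberg bounds read $p<\min(p_c,q_*)$ and $q_*>0$. We write $\mathsf L^\gamma$, $\mathcal Z_\gamma$ and $\cV$ when all weights equal $\gamma$. In that case $q_i=q_0$, the exponent is $p-\Delta$, and the bounds hold because $K\ge3$.

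\subsection{The disks of the mating-of-trees approach}

Let $\gamma/2<\beta\le Q$ and $q=2(Q-\beta)/\gamma\in[0,p_c)$. On the strip consider the field $\frac2\gamma\log D+\hat H$. Here $D$ is a two-sided path made of two independent copies of $D^q$, and $\hat H$ is an independent stationary lateral field. Let $\tilde L$ be its boundary length. Let $\fs$ be the surface rescaled to unit length and marked at both ends. By Lemma~\ref{sums} and Minkowski's inequality, $\E\tilde L^q<\infty$.

The two-pointed disk with singularities $\beta$, that is, of weight $\gamma(Q+\frac\gamma2-\beta)$, is obtained by multiplying $D$ by a sample of $m^{-q}\,\dd m/m$. This is the Bessel excursion of \cite{DMS} seen from its maximum; see \cite[Section 2.1]{AHS}. Its unit boundary length version is the law of $\fs$ weighted by $\tilde L^q$. For $\beta=\gamma$ it is the unit boundary length quantum disk, and the marked points are independent samples from $\nu$ \cite[Proposition A.8]{DMS}.

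Let $\cV,\Xi$ be positive random variables and let $I\subset[1,2]$ be a random interval, the triple being independent of $(\fs,\tilde L)$. For bounded $f$ and $F$, a change of variables gives
\begin{equation}\label{bubble}
\int_0^\infty m^{-q}\,\E\big[\cV F(\fs)\,(f\one_I)(m\Xi\tilde L)\big]\dl m=\E\Big[\cV\,\Xi^q\int_If(\ell)\ell^{-q}\dl\ell\Big]\,\E[\tilde L^qF(\fs)] .
\end{equation}

We rely on the following known equivalence.

\begin{theorem}[Insertions of weight $\gamma$, {\cite{Cer,AHS}}]\label{known}
Mark points of the unit boundary length quantum disk according to $\nu$ and $\mu$, with $K\ge3$. Given their conformal class, the surface is the unit boundary length Liouville disk with weights $\gamma$ at these points.
\end{theorem}

For three boundary points this is \cite[Theorem 1.1]{Cer}. In general, \cite[Theorem 1.2]{AHS} states that the quantum disk embedded according to Haar measure is a constant multiple of the Liouville measure without insertions. By Girsanov's theorem, each sampled point then adds an insertion $\gamma$. We always use this version of the conditional law, which is defined for every configuration.

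\section{A limiting procedure for arbitrary insertions}\label{sec:limit}

For a bounded continuous function $F$ of the normalized surface, set
\[
J_\eps(F)=q_0^n\,\mathsf L^\gamma[FW_\eps;\,1\le L\le2].
\]
By Theorem~\ref{known} and scaling, $J_\eps(F)$ is a fixed multiple of $\E[FW_\eps]$. Under $q_0^n\mathsf L^\gamma$ the paths $S^i$ have laws $P^{q_0}_{u^{k_i}}$.

\subsection{Change induced by the weight}

Let $\theta=(u,(m_i),(v_i))$ and $m_*=\max(u,\max_{i\in\cB}m_i)$. Let $\Pp_\theta$ be the probability law under which $\omega$ has law $\mathbf P$ and the $S^i$ are independent of it and of each other, with laws $\Pi^{q_i}_{u^{k_i},m_i,v_i}$. We write $\tau_i$ and $\tilde S^i$ for the corresponding last visits and continuations. Define
\begin{gather*}
\sigma(\dd\theta)=u^{-p}\dl u\prod_iv_i^{\Delta_i}\Big(\frac{u^{k_i}}{m_i}\Big)^{q_i}\one\{m_i>u^{k_i}\vee v_i\}\dl{m_i}\dl{v_i},\\
I=\big\{\ell\in[1,2]:\ M_i(\tau_i+1)<(\eps\ell)^{k_i}\le M_i(\tau_i\vee1)\text{ for all }i\big\}.
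\end{gather*}
The masses here are those of the unnormalized field \eqref{phi}. Note that $I$ is an interval.

\begin{prop}[The weighted law as a mixture]\label{mixture}
With $c(x)=x/(e^x-1)$ and $c(0)=1$,
\[
J_\eps(F)=\prod_i\big(p_c\,c(x_i)\big)\int\E_\theta[\cV F;\,L\in I]\,\sigma(\dd\theta).
\]
\end{prop}

\begin{proof}
We have
\[
e^{-xT}\one\{T\ge1\}=c(x)\int_0^\infty e^{-xt}\one\{t\vee1\le T<t+1\}\,\dd t .
\]
For $T=T_i$ the event inside is $\{M_i(t+1)<(\eps L)^{k_i}\le M_i(t\vee1)\}$. Apply Lemma~\ref{paths} in each arm. The factors $u^{-k_i\Delta_i}$ turn $u^{\Delta-p}$ into $u^{-p}$.
\end{proof}

\subsection{Uniform estimates}

Let $\Delta^-=\max_{i\in\cB}(\Delta_i)_-$, with $\Delta^-=0$ if $\cB$ is empty. Since $q_i\ge0$, all the $\Delta_i$ are at least $-q_0/2$. Fix $\eta>0$ small and $R$ large, and set
\[
\lambda=p_c-\Delta^--2\eta,\qquad \lambda_i=\Delta^-+\eta\quad(i\in\cB),\qquad\lambda_i=q_0/2+\eta\quad(i\notin\cB),
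\]
\[
\chi(m)=\min(m^\lambda,m^{-R}),\qquad\psi_i(v)=\min(v^{\lambda_i},v^{-R}).
\]
If $\Delta^->0$, then $q_*=p_c-1-2\Delta^-$. Hence $\lambda>\min(p,q_*)$ in cases (I) and (II).

In case (III), $\Delta_i\ge1/2$ for $i\in\cB$ and $\Delta^-=0$. There we take instead $\lambda_i=0$ for $i\in\cB$, and $\chi(m)=\min(m^{p_c},m^{-R})$. In all cases $\lambda_i<q_0$ and $b_i:=\Delta_i+\lambda_i>0$.

We call $\{t_i>\tau_i+1\}$ the \emph{tips}, and we let $L^\circ$ be the boundary length outside them. If $L\in I$, then $L-L^\circ\le2n\eps$.

\begin{lemma}[Upper bound]\label{upper}
For small $\eps$ and all $\theta$,
\[
\E_\theta[\cV;\,L\in I]\lesssim\chi(m_*)\prod_i\psi_i(v_i/\eps^{k_i}).
\]
\end{lemma}

\begin{proof}[Proof in cases {\rm(I)} and {\rm(II)}]
Case (III) is treated in Section~\ref{sec:III}. Put
\[
A=L^\circ/m_*,\qquad Y_i=M_i(\tau_i)/v_i,\qquad Y_i'=M_i(\tau_i+1)/v_i .
\]
If $L\in I$, then $\frac12\le m_*A\le2$, $v_iY_i\ge\eps^{k_i}$ and $v_iY'_i\le(2\eps)^{k_i}$. By Markov's inequality it suffices to bound, uniformly in $\theta$, the expectation of
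\[
\cV\,(A^\lambda+A^{-R})\prod_i\big(Y_i^{\lambda_i}+(Y_i')^{-R}\big).
\]
The variables $\cV$, $1/A$ and $1/Y_i'$ have bounded moments of all orders. For $1/Y'_i$, keep a single slab. For $1/A$, keep the slab that starts where the highest boundary path hits $m_*$, or the whole boundary if $\cB$ is empty. By H\"older's inequality, it remains to bound $\E_\theta[A^\lambda\prod Y_i^{\lambda_i}]$, also with some factors omitted, for exponents slightly larger than ours. These still satisfy $\lambda<p_c$, $\lambda_i<q_0$, and $\lambda+\lambda_i<p_c$ for $i\in\cB$.

Condition on the paths. Split $A$ into its parts in the sets $\{t_j>-1\}$, $j\in\cB$, and the remainder, and bound each part separately. Group the $j$-th part with $Y_j$, and leave the other factors alone. The covariance of $\omega$ between different groups is bounded. By Lemma~\ref{compare} we may therefore treat the groups as independent.

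In each group, use H\"older's and Minkowski's inequalities with an exponent in $[1,p_c)$. The conditional expectation is then at most a constant times
\[
\Big(1+\sum_{j\in\cB}\ \sum_{0\le l\le\tau_j+1}\ \sup_{[l,l+1]\cap[0,\tau_j+1]}\frac{S^j}{m_j}\Big)^{\lambda}\ \prod_i\Big(\sum_{l\ge0}\sup_{[l,l+1]}\tilde S^i\Big)^{\lambda_i}.
\]
By Lemma~\ref{sums}, the first factor has bounded moments of all orders. The other factors are independent and have moments of some order larger than one. H\"older's inequality concludes.
\end{proof}

Let $\Theta_\eps$ be the set of $\theta$ such that $u\ge\eps$ and, for all $i$, $m_i\ge2u^{k_i}$ and $v_i\in[\eps^{k_i},2\eps^{k_i}]$.

\begin{lemma}[Lower bound]\label{lower}
For $\theta\in\Theta_\eps$ there is an event for the paths, of probability bounded below, on which $I=[1,2]$ with conditional probability at least $3/4$.
\end{lemma}

\begin{proof}
Require each $S^i$ to hit $m_i$ after time $1$. For a large constant $C$, require also that $\tilde S^i\ge C$ on $[\frac14,\frac12]$ and that $\sum_{l\ge1}\sup_{[l,l+1]}\tilde S^i\le1/C$. Given such paths, the slab bounds show that $Y_i\ge4$ and $Y_i'<1/2$ for all $i$, with probability close to one.
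\end{proof}

We now study the dominating measure
\[
\rho_\eps(\dd\theta)=\eps^{-\Delta}\chi(m_*)\prod_i\psi_i(v_i/\eps^{k_i})\,\sigma(\dd\theta).
\]
Let $\iota$ be the number of indices with $q_i=0$ minus one, or $0$ if there are none. For $y\le1$ put
\[
\fa(y)=1+\int_y^1u^{q_*-p}\log^\iota(1/u)\dl u,\qquad \fb(\eps)=\int_\eps^1m^{p_c-p}\,\fa(\eps/m)\dl m,
\]
with $\fa=1$ if $\cB$ is empty.

\begin{lemma}[The dominating measure]\label{dom}
For $m\ge8\eps$,
\begin{equation}\label{sigmalow}
\sigma(\Theta_\eps,\ m_*\in\dd m)\gtrsim\eps^\Delta m^{-p}\,\fa(\eps/m)\dl m .
\end{equation}
Moreover, the following holds as $\eps\to0$, for every $\delta>0$.
\begin{enumerate}
\item[\rm(a)] In case {\rm(II)}, $\rho_\eps/\fa(\eps)$ has bounded mass, and under it $m_*$ and the $v_i/\eps^{k_i}$ are tight in $(0,\infty)$. Outside a set of mass $o(1)$, there is $j\in\cB$ with $q_j=q_*$ such that $m_i\le\delta$ for all $i\ne j$.
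\item[\rm(b)] In case {\rm(III)}, $\rho_\eps/\fb(\eps)$ has bounded mass, and under it the $v_i/\eps^{k_i}$ are tight in $(0,\infty)$. Outside a set of mass $o(1)$, $u$ and all the $m_i$ are at most $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating over $v_i$ gives a factor $\lesssim\eps^{k_i\Delta_i}(1\wedge m_i/\eps^{k_i})^{b_i}$. Next write $m=m_*$, and rescale $u$ by $m$ and $m_i$ by $m^{k_i}$. This gives
\[
\rho_\eps(m_*\in\dd m)\lesssim m^{-p}\chi(m)\,A(\eps/m)\dl m,
\]
where
\begin{gather*}
A(y)=\sum_{j\in\cB}(1\wedge1/y)^{b_j}\int_0^1u^{q_j-p}\prod_{i\ne j}a_i(u,y)\dl u,\\
a_i(u,y)=\int_{s>u^{k_i}}\Big(\frac{u^{k_i}}s\Big)^{q_i}\Big(1\wedge\frac s{y^{k_i}}\Big)^{b_i}\dl s .
\end{gather*}
The last integral is restricted to $s<1$ when $i\in\cB$. If $\cB$ is empty, then $A(y)=\prod_ia_i(1,y)$. The same change of variables on $\Theta_\eps$, keeping only $u\in[y,1/4]$ when $\cB$ is not empty, proves \eqref{sigmalow}.

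Let $c_i=\min(q_i,b_i)$. For $u\ge y$ we have $a_i\lesssim1$. For $u<y$ we have $a_i\lesssim(u/y)^{k_ic_i-\eta}$. When $q_i=0$, both bounds acquire a factor $1+\log_+(1/(u\vee y))$. Our choice of exponents gives $c_i\ge\Delta_i+\Delta^-$. By \eqref{params} it follows that, for $j\in\cB$,
\begin{equation}\label{slack}
q_j-p+\sum_{i\ne j}k_ic_i\ge(K-2)(1+\Delta^-)\ge1,\qquad \lambda-p+\sum_ik_ic_i\ge2-2\eta .
\end{equation}
By the first inequality, the integral over $u<y$ converges. Hence $A(y)\lesssim\fa(y)$ for $y\le1$, and $A(y)\lesssim y^{n\eta-\sum k_ic_i}$ for $y>1$. By the second inequality, the region $m<\eps$ contributes $O(\eps^{-p}\chi(\eps))$.

There is room to spare in \eqref{slack}, so these bounds persist if $\psi_i(v)$ is multiplied by a small power of $v\vee v^{-1}$. This gives the tightness of $v_i/\eps^{k_i}$ once the total mass is bounded.

In case (II), $\fa(\eps)\to\infty$, and for $m>\eps$,
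\[
\fa(\eps/m)\lesssim\fa(\eps)\,m^{p-q_*}(1+\log_+m)^{\iota+1}.
\]
Since $\lambda>q_*$, the mass is $O(\fa(\eps))$ and $m_*$ is tight. Now fix $m$. Values of $u$ bounded away from zero contribute $O(1)$ to $A$. As $u\vee y\to0$, the terms with $q_j>q_*$ become negligible. Restricting $a_i$ to $s>\delta$ gives $O(u^{k_iq_i})$ if $q_i>0$ and $O(1)$ if $q_i=0$. In both cases this is negligible compared with the bound used for $a_i$. Dominated convergence proves (a).

In case (III), the region $m<1$ has mass $O(\fb(\eps))$, and the region $m>\delta$ has mass $O_\delta(\fa(\eps))$. Since $\fa(\eps/m)/\fa(\eps)\to m^{(p-q_*)_+}$, Fatou's lemma gives
\[
\liminf_{\eps\to0}\frac{\fb(\eps)}{\fa(\eps)}\ge\int_0^1m^{p_c-\min(p,q_*)}\dl m=\infty .
\]
So $m_*\to0$. Finally, for a bulk index, the condition $m_i>\delta$ restricts $a_i$ to $s>\delta/m_*^2$. This gains a factor that vanishes with $m_*\vee\eps$, and (b) follows.
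\end{proof}

\subsection{Limiting law within the Seiberg bounds}

\begin{proof}[Proof of Theorem~\ref{main} in case {\rm(I)}]
Write $v_i=\eps^{k_i}\hat v_i$ in Proposition~\ref{mixture}. By Lemma~\ref{upper}, the integrand of $\eps^{-\Delta}J_\eps(F)$ is dominated by
\[
u^{-p}\chi(m_*)\prod_i(u^{k_i}/m_i)^{q_i}\,\one\{m_i>u^{k_i}\}\,\hat v_i^{\Delta_i}\psi_i(\hat v_i).
\]
This is integrable for the logarithmic measures. Indeed $b_i>0$, and after factoring out $m_*$ the remaining conditions are $p<\lambda$ and $p<q_*$.

Fix $u$, $m_i$ and $\hat v_i$. Couple the paths so that $S^i$ agrees up to time $\tau_i$ with a fixed sample of $\Pi^{q_i}_{u^{k_i},m_i}$. Then $\tau_i\to\infty$ and $v_i\to0$. The length and area of $\{t_i>\tau_i\}$ tend to zero in probability, so $(\mu,\nu)$ converges to the pair built from the fixed paths.

Let $\hat\Lambda_i$ be the chaos of a stationary lateral field, projected on the depth axis, and set
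\[
Z_i=\int_0^\infty\tilde S^i\,\dd\hat\Lambda_i,\qquad Z_i'=\int_1^\infty\tilde S^i\,\dd\hat\Lambda_i .
\]
Use \eqref{arm}, and Lemma~\ref{memory} at depth $\tau_i/2$. They show that $(Y_i,Y_i')$ converges in law to $\Xi_i(Z_i,Z_i')$, jointly with $\omega$ and the fixed paths. In the limit, the pairs $(Z_i,Z'_i)$ are independent of these and of each other.

The condition $L\in I$ becomes $L\in[1,2]$ together with $\hat v_i\Xi_iZ_i'<L^{k_i}\le\hat v_i\Xi_iZ_i$. Equality occurs with probability zero for almost all values of the parameters. Integrating over $\hat v_i$ produces the factor
\[
p_c\,c(x_i)\Big(\frac{L^{k_i}}{\Xi_i}\Big)^{\Delta_i}\E\int_{1/Z_i}^{1/Z'_i}v^{\Delta_i}\dl v=\Big(\frac{L^{k_i}}{\Xi_i}\Big)^{\Delta_i}(q_0+\Delta_i)\,\E[Z_i^{-\Delta_i}] .
\]
Here we used that $Z'_i$ is $\tilde S^i_1$ times an independent copy of $Z_i$, and that $\E[\tilde S_1^{-\Delta_i}]=e^{x_i}$. For $\Delta_i=0$ we used $\E\log\tilde S_1=-q_0/p_c$. The moment is finite because $-\Delta_i<q_0$. Since $\cV\prod\Xi_i^{-\Delta_i}=\cV_\beta$, we obtain
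\[
\eps^{-\Delta}J_\eps(F)\longrightarrow\prod_i(q_0+\Delta_i)\E[Z_i^{-\Delta_i}]\ \cdot\ \mathsf L^\beta[FL^\Delta;\,1\le L\le2].
\]
In particular $\mathcal Z_\beta<\infty$, and $J_\eps(F)/J_\eps(1)$ converges to the expectation of $F$ for the unit boundary length Liouville disk. Taking $F=1$ gives
\begin{equation}\label{constant}
\lim_{\eps\to0}\eps^{-\Delta}\E[W_\eps]=\frac{\mathcal Z_\beta}{\mathcal Z_\gamma}\prod_{i=1}^n\Big(1+\frac{\Delta_i}{q_0}\Big)\E[Z_i^{-\Delta_i}].\qedhere
\end{equation}
\end{proof}

\subsection{Limiting law when a bubble forms at a marked point}

\begin{proof}[Proof of Theorem~\ref{main} in case {\rm(II)}]
Fix $j\in\cB$ with $q_j=q_*$ and write $\theta=(\theta',m_j)$. Then
\[
\sigma(\dd\theta)=\sigma_j(\dd\theta')\,m_j^{-q_*}\one\{m_j>u\vee v_j\}\dl{m_j}.
\]
Let $m'$ be the largest of $u$, $v_j$ and the $m_i$ with $i\ne j$. Embed the surface in the strip by $-\log f_j$, translated so that $S^j$ hits $m_j$ at time $0$. A fixed conformal map carries this embedding to $\D$. For $F$ evaluated in this embedding, put
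\[
\mathcal H(\theta',F)=\int_{m'}^\infty m^{-q_*}\,\E_{(\theta',m)}[\cV F;\,L\in I]\dl m .
\]

\emph{Step 1: the limit of $\mathcal H$.} Consider a sequence along which $\eps\to0$ and $m'\to0$, while the $v_i/\eps^{k_i}$ stay in a compact subset of $(0,\infty)$. Fix $m$. Seen from time $0$, the path $S^j/m$ is the two-sided path $D$ stopped at its last visits to $u/m$ and $v_j/m$. Both stopping times tend to infinity. By Lemma~\ref{memory} and \eqref{arm}, on any bounded window the field is therefore
\[
\tfrac2\gamma\log(m\Xi_jD)+\hat H+o(1),
\]
where $(D,\hat H)$ is independent of the field outside the $j$-th arm.

The length and area outside that arm, and beyond depth $\tau_j$, tend to zero in probability because $m'\to0$. By Lemma~\ref{sums} and the slab bounds, the rest of the arm outside a large window has uniformly small length and area. Thus the normalized surface converges to $\fs$, the points $z_i$ with $i\neq j$ go to $-\infty$, and $L-m\Xi_j\tilde L\to0$ in probability.

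The variables $\cV$, $\Xi_j$ and the constraints defining $I$ in the other arms are determined by the field outside the $j$-th arm. Their joint law does not depend on $m$. The $j$-th constraint involves $(Y_j,Y_j')$. A second use of Lemma~\ref{memory} shows that this pair is asymptotically $\Xi_j(Z_j,Z_j')$, with $(Z_j,Z_j')$ independent of the window and of the outside.

Along a subsequence, $(\cV,\Xi_j,I)$ therefore converges in law, where intervals converge through their endpoints. The limit does not depend on $m$ and is independent of $(\fs,\tilde L)$. For all but countably many $m$, the variable $m\Xi_j\tilde L$ is almost surely not an endpoint of $I$. Lemma~\ref{upper} and $\lambda>q_*$ justify dominated convergence in $m$. By \eqref{bubble},
\[
\mathcal H(\theta',F)\longrightarrow\E\Big[\cV\,\Xi_j^{q_*}\int_I\ell^{-q_*}\dl\ell\Big]\,\E[\tilde L^{q_*}F(\fs)] .
\]

\emph{Step 2: conclusion.} Call $F$ centered if $\E[\tilde L^{q_*}F(\fs)]=0$. Since the sequence was arbitrary, Step 1 has two consequences as $\eps\vee m'\to0$.
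\begin{itemize}
\item If $F$ is centered, then $\mathcal H(\theta',F)\to0$, uniformly for $v_i/\eps^{k_i}$ in compact sets.
\item If $\theta'$ satisfies the conditions defining $\Theta_\eps$, then $\mathcal H(\theta',1)$ stays bounded below, by Lemma~\ref{lower}.
\end{itemize}
The set of $\theta'$ with $m'\le1$ and $v_i/\eps^{k_i}$ in a given compact set has $\sigma_j$-measure $O(\eps^\Delta\fa(\eps))$. To see this, compare with $\rho_\eps(m_j\in[1,2])$.

By Lemmas~\ref{upper} and~\ref{dom}(a), the values of $\theta$ not covered by these regimes, for any $j$, contribute an arbitrarily small multiple of $\eps^\Delta\fa(\eps)$. Hence $J_\eps(F)=o(\eps^\Delta\fa(\eps))$ for centered $F$, and $J_\eps(1)\lesssim\eps^\Delta\fa(\eps)$. The second consequence, together with \eqref{sigmalow} and Lemma~\ref{dom}(a), gives $J_\eps(1)\gtrsim\eps^\Delta\fa(\eps)$.

This proves the convergence. The exponent follows from $\fa(\eps)=\eps^{q_*-p+o(1)}$.
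\end{proof}

\subsection{Limiting law when a bubble forms at a typical point}\label{sec:III}

In case (III) the bubble is created by $\omega$ rather than by the paths. We sample a point $w$ from $\nu$ and repeat the previous argument in an arm around $w$.

\subsubsection{The rooted law}

Write $\nu(\dd w)=S(w)\Lambda(\dd w)$, where $S(w)=S^i_{t_i(w)}$ in the boundary arms and $S(w)=u$ elsewhere. The measure $\Lambda$ is determined by $\omega$. Its mean has a density $\mathfrak n(w)$ comparable to $1/d(w)$, where $d(w)=\min_{i\in\cB}|w-z_i|$, and $d=1$ if $\cB$ is empty.

At $w$ we use the chart
\[
f_w(z)=\frac{\mathrm i\,(w-z)}{\kappa\,d(w)\,(w+z)},
\]
with depth $t_w$ and arm $U_w=\{t_w>0\}$. The constant $\kappa$ is so small that $U_w$ stays away from the bulk arms, and that $t_i$ varies by at most $1/10$ on $U_w$ whenever $U_w$ meets the $i$-th arm.

By Girsanov's theorem, under $\Lambda(\dd w)\mathbf P(\dd\omega)$ and given $w$, the field $\omega$ is shifted by
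\[
\tfrac\gamma2\mathrm{Cov}(\omega(\cdot),\omega(w))=\gamma(t_w)_++e_w .
\]
The covariance of $\omega$ is $G(z,z')$ minus $2\min(t_i(z),t_i(z'))_+/k_i^2$ within each arm. It follows that $e_w$ is bounded, and Lipschitz on $U_w$ in the chart $f_w$, uniformly in $w$.

Write the unshifted field as $\omega=\cA h$, where $\cA$ is the linear map that subtracts the mean on $\Gamma$ and the radial increments in the $n$ arms. Modulo constants, $h=h'+B\circ t_w$. Here $B$ is a Brownian motion of variance $2t$, extended by zero to negative times, and independent of $h'$. The path
\[
S^w_t=\exp\big(\tfrac\gamma2(B_t+(\gamma-Q)t)\big)
\]
has law $P_1^{q_0}=q_0\mathsf N^{q_0}_1$. Denote its maximum by $m/m_*$, and let $\E_{S,w,m}$ be the expectation under the rooted law given the paths $S^i$, the point $w$ and $m$. Then
\begin{equation}\label{root}
\E_\theta\Big[\cV F\frac{L^\circ}L;\,L\in I\Big]=q_0\,m_*^{p_c}\int\varpi_\theta(\dd S,\dd w)\int_{m_*}^\infty m^{-q_0}\,\E_{S,w,m}\Big[\frac{\cV F}L;\,L\in I\Big]\dl m .
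\end{equation}
The measure $\varpi_\theta$ is $\Pp_\theta(\dd S)\,\frac{S(w)}{m_*}\mathfrak n(w)\,\dd w$, restricted to $w$ outside the tips.

By Lemma~\ref{sums}, the mass of $\varpi_\theta$ given $S$ has bounded moments of all orders, and its total mass is bounded below. The same lemma shows that, up to a small mass, $w$ lies outside the arms or at a bounded depth from the time when its path $S^i$ hits $m_i$. It also shows that $S(w)/m_*$ is tight in $(0,\infty)$. Consequently the modulus of continuity of $\log S$ at $w$, in the chart $f_w$, is tight.

We must control the effect of $B$ on $\omega$ through $\cA$. Each cross-section of the $n$ arms, as well as $\Gamma$, gives mass $O(e^{-t})$ to $\{t_w>t\}$. Hence, if $\xi$ is a function supported in $\{t_w>a\}$ with $|\xi|\le N(1+t_w-a)$, then
\begin{equation}\label{small}
\|\cA\xi-\xi\|_\infty\lesssim Ne^{-a}.
\end{equation}
Given its maximum, $\log S^w$ is a Brownian motion with drift followed by $\log D^{q_0}$. So for its increments after time $a$, the constant $N$ has exponential moments of all orders, uniformly in $a$ and in the maximum.

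\begin{proof}[Proof of Lemma~\ref{upper} in case {\rm(III)}]
Replace $B$ by an independent Brownian motion. By \eqref{small}, outside $U_w$ the rooted field differs from a sample of $\mathbf P$ by a function whose supremum has bounded exponential moments of all orders.

In the coordinate $-\log f_w$, the field $\phi$ on $U_w$ equals
\begin{equation}\label{warm}
\tfrac2\gamma\log\big(S(\cdot)\,S^w_t\big)+H^w+r,
\end{equation}
where $S(\cdot)$ is extended to $U_w$ by the same formula and $H^w$ is the lateral part of $h$. The continuous function $r$ collects $e_w$, $\cA h-h$, the mean of $h$ on $\{t_w=0\}$, and deterministic terms. Its supremum has bounded exponential moments of all orders, by \eqref{small} and Gaussian bounds.

The maximum of $m_*S^w$ is $m\ge m_*$. We can therefore repeat the proof given in cases (I) and (II), with $U_w$ as one more group, to bound the joint moment of $(L^\circ/m)^\lambda$ and the bulk variables $Y_i^{\lambda_i}$. No positive moment of $Y_i$ is needed for $i\in\cB$, since $\lambda_i=0$. For the negative moments of $L^\circ/m_*$ and $Y_i'$ we use boundary segments that avoid $U_w$. As $R$ is arbitrary, we obtain
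\begin{equation}\label{rootbound}
\int\varpi_\theta(\dd S,\dd w)\,\E_{S,w,m}[\cV;\,L\in I]\lesssim\min(1,m^\lambda)\,\min(1,m_*^{-R-p_c})\prod_i\psi_i(v_i/\eps^{k_i}).
\end{equation}
Since $\lambda=p_c-2\eta>q_0>0$, the integral over $m$ in \eqref{root} is bounded. Finally, $L^\circ/L\ge1/2$ when $L\in I$.
\end{proof}

\subsubsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{main} in case {\rm(III)}]
Embed the surface in the strip by $-\log f_w$, translated so that $S^w$ is maximal at time $0$. Take a sequence along which $\eps$, $u$ and all the $m_i$ tend to zero, while the $v_i/\eps^{k_i}$ stay in a compact subset of $(0,\infty)$. Sample $(S,w)$ from the normalized measure $\varpi_\theta$, and fix $m$.

\emph{Step 1: the bubble.} The function $r$ in \eqref{warm} has a tight modulus of continuity at $w$. Indeed, this holds for $e_w$ and for the radial parts of a GFF. It also holds for the contribution of $B$ up to a fixed depth $a$, and the remainder is small by \eqref{small}. Put
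\[
\Xi=e^{\gamma r(w)/2}S(w)/m_*,
\]
which is tight in $(0,\infty)$. The maximum of $S^w$ is reached at a depth that tends to infinity, since $m/m_*\to\infty$. On bounded windows the field is therefore
\[
\tfrac2\gamma\log(m\Xi D)+\hat H+o(1),
\]
where $D$ is the two-sided path with $q=q_0$. The length and area outside $U_w$ tend to zero. As in case (II), the normalized surface converges to $\fs$, all the $z_i$ go to $-\infty$, and $L-m\Xi\tilde L\to0$ in probability.

\emph{Step 2: independence.} Fix a large $a$. By the Markov property, write $h$ as its harmonic extension from $\{t_w\le a\}$ plus a field $\xi$ supported in $\{t_w>a\}$.

The radial part of $\xi$ is controlled by \eqref{small}. Its lateral part is that of a GFF vanishing on $\{t_w=a\}$. The means of such a GFF over the cross-sections and over $\Gamma$ have variance $O(e^{-2a})$. The variances of their increments are bounded by those for $h$. By chaining, $\|\cA\xi-\xi\|_\infty\to0$ in probability as $a\to\infty$, uniformly. Removing $\xi$ thus changes $\cV$, $\Xi$ and all masses outside $\{t_w>a\}$ by factors $1+o_a(1)$.

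Outside a set of $\varpi_\theta$-measure $o_a(1)$, each set appearing in the definition of $I$ either avoids $\{t_w>a\}$ or contains it. In the second case the set is $\{t_i\geq\tau_i\vee1\}$ for some $i\in\cB$, and it contains the bubble. Its length is then much larger than $\eps$, so the corresponding constraint is void.

Hence $(\cV,\Xi,I)$ is within $o_a(1)$, in probability, of a function of $(S,w)$ and of $h$ on $\{t_w\le a\}$. The law of this function is asymptotically independent of $m$, because $S^w$ follows $P_1^{-q_0}$ until it hits $m/m_*$. By Lemma~\ref{memory} and the Markov property of $S^w$, it is also asymptotically independent of $(D,\hat H)$ on bounded windows.

Let $a\to\infty$. Along a subsequence, $(\cV,\Xi,I)$ has a limit in law that does not depend on $m$ and is independent of $(\fs,\tilde L)$.

\emph{Step 3: conclusion.} The bound \eqref{rootbound} justifies dominated convergence in $m$. Apply \eqref{bubble} with $q=q_0$ and $f(\ell)=1/\ell$. The double integral in \eqref{root} converges along the subsequence to $c\,\E[\tilde L^{q_0}F(\fs)]$, where $c\geq0$ does not depend on $F$.

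If $\theta\in\Theta_\eps$, then $c$ is bounded below. To see this, take paths as in Lemma~\ref{lower}. Take $w$ in the highest boundary arm, at a depth between $1/4$ and $3/4$ before the time when the path hits $m_*$, and ask that $S(w)/m_*$ be bounded below. If $\cB$ is empty, take any $w$. These pairs $(S,w)$ have $\varpi_\theta$-measure bounded below. For them $U_w$ avoids all the sets $\{t_i\ge\tau_i\}$, so the proof of Lemma~\ref{lower} applies under the rooted law.

Recall that $L^\circ/L=1-O(\eps)$ when $L\in I$. Integrate \eqref{root} against $\sigma$, using Lemma~\ref{upper}, Lemma~\ref{dom}(b) and \eqref{sigmalow} as in case (II). We find that $J_\eps(1)$ is comparable to $\eps^\Delta\fb(\eps)$, and that $J_\eps(F)=o(\eps^\Delta\fb(\eps))$ whenever $\E[\tilde L^{q_0}F(\fs)]=0$.

The limit is thus the unit boundary length quantum disk, with every $z_i$ at the marked point $-\infty$, which is a sample from $\nu$. The exponent follows from $\fb(\eps)=\eps^{p_c-p+o(1)}$.
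\end{proof}

\subsection{The equivalence for three boundary points}

\begin{proof}[Proof of Theorem~\ref{main3}]
Take the charts $f_i=(100/e)\varphi_i$. The sets $\{t_i\ge-1\}$ are disjoint, $r_i=(e/100)e^{-T_i}$, and $r_i\le1/100$ if and only if $T_i\ge1$. So the two definitions of $W_\eps$ agree up to a constant.

Here $p=p_c-2+\Delta_1+\Delta_2+\Delta_3$, and the conditions of Theorem~\ref{main} translate as follows:
\[
p<p_c\iff\textstyle\sum_i\beta_i>\gamma,\qquad p<q_j\iff\beta_j<\sum_{i\ne j}\beta_i,\qquad q_*<p_c\iff\beta_*>\gamma/2 .
\]
Also $\Delta+q_*-p=1+2\min_i\Delta_i$ and $\Delta+p_c-p=2$. Theorem~\ref{main} gives all the claims when every $x_i\ge x_c:=1-Q^2/4$.

Suppose now that $x_1<x_c$. Work under $\mathsf L^\gamma$ with $u\in[1,2]$. For large $t$, put $\bar s=s\wedge(t-s)$ and require that
\[
\big|\log(S^1_s/u)+\bar s^{3/4}\big|\le1+\bar s^{2/3}\qquad\text{for all }s\le t .
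\]
Under $P^0_u$ this event has probability $e^{-o(t)}$. Indeed, the Cameron--Martin cost of the shift is $O(\sqrt t)$, and the width of the tube tends to infinity away from its ends. The value $x_c$ corresponds to $q=0$. So by \eqref{girs}, the event has probability at least $e^{x_ct-o(t)}$ under $P^{q_0}_u$.

Impose two further conditions on $S^1$ after time $t$, and on $S^2$ and $S^3$ from time $0$. They must stay above half their initial value for two units of time, and they must be at most $Ce^{-cs}$ after a time $s$. For suitable constants this has probability bounded below.

Given such paths, the slab bounds provide a constant $C'$ independent of $t$ such that, with $\mathbf P$-probability at least $1/2$, the following hold:
\begin{itemize}
\item $L$ and $\cV$ lie in $[1/C',C']$;
\item $M_1(t)$, $M_2(1)$ and $M_3(1)$ are at least $1/C'$;
\item $M_i(s)\le C'e^{-cs/2}$ for $i=2,3$ and all $s\ge0$.
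\end{itemize}
For $\eps<C'^{-2}$ it follows that $T_1\ge t$, while $T_2$ and $T_3$ lie between $1$ and a constant depending only on $\eps$. Since $x_1<0$,
\[
\mathsf L^\gamma[W_\eps;\,1/C'\le L\le C']\ge c_\eps\,e^{(x_c-x_1)t-o(t)} .
\]
The left side is a finite multiple of $\E[W_\eps]$. Letting $t\to\infty$ gives $\E[W_\eps]=\infty$.
\end{proof}

\end{document}
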